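\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ne}{\mathcal N}
\newcommand{\We}{\mathcal W}
\newcommand{\Ve}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Suc}{\operatorname{Suc}}
\newcommand{\uno}{\mathbf 1}

\begin{document}

\title{Regularized channel capacities via $p$-summing norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Palazuelos expressed the product state classical capacity of a quantum channel, assisted by $d$-dimensional entanglement, as the derivative at $p=1$ of a summing norm. We prove the corresponding formula without the product state restriction, for every $d$. The remainder has optimal order, and its leading constant is optimal as the output dimension grows. The main tool is a bound for the norm of a Stinespring projection on a noncommutative vector valued $L_p$-space. It follows that, for $k$ uses of any channel, the best success probability falls from almost one to almost zero in a window of width $O(\sqrt k)$, with Gaussian tails on both sides. We also find the exact strong converse exponent for every $d$.
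\end{abstract}

\maketitle

\section{Introduction}

The capacity of a classical channel is a sharp threshold. By the theorems of Shannon and Wolfowitz \cite{Wol}, $k$ uses of a channel of capacity $C$ carry $kC+O(\sqrt k)$ nats, whatever error probability in $(0,1)$ is tolerated. For quantum channels the inputs may be entangled across the $k$ uses, and Hastings \cite{Has} showed that this can help. The capacity is then given by a regularized formula, and estimates which are routine for one use must be made uniform in $k$.

Throughout, Hilbert spaces are finite dimensional and logarithms are natural. Let $\Ne:S_1(A)\to S_1(B)$ be a quantum channel and $D$ a positive integer. A \emph{$D$-ensemble} is a state $\rho=\sum_x|x\rangle\langle x|\otimes\rho^x$ on $R\otimes A$, where $R=X\otimes\C^D$ and $X$ is a finite classical register. We abbreviate $(id_R\otimes\Ne)(\rho)$ to $\Ne(\rho)$. The product state capacity with $D$-dimensional entanglement and the general $d$-restricted capacity are
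\[
C^D_{prod}(\Ne)=\sup_\rho I(R:B)_{\Ne(\rho)},\qquad
C^d(\Ne)=\sup_k\frac1k\,C^{d^k}_{prod}(\Ne^{\otimes k}),
\]
where $I$ is the mutual information and $\rho$ runs over $D$-ensembles; see \cite{Shor} and \cite[Proposition 5.5]{JP}. Thus $C^1_{prod}$ is the Holevo capacity and $C^1$ is the classical capacity. The main theorem of Junge and Palazuelos \cite[Theorem 1.1]{JP} is the identity
\begin{equation}\label{JP}
C^d_{prod}(\Ne)=\frac{d}{dp}\big[\pi_{q,d}(\Ne^*)\big]\big|_{p=1},\qquad \frac1p+\frac1q=1,
\end{equation}
where $\pi_{q,d}$ is the $\ell_q(S_q^d)$-summing norm. They also showed that $C^d$ can be much larger than $C^d_{prod}$. To reach $C^d$ one needs a remainder in (\ref{JP}) which behaves well under tensor products.

The two extreme values of $d$ have been studied since then. For unlimited entanglement the norm is multiplicative, which led to a strong converse \cite{GW} and to its exact exponent \cite{LY}. For $d=1$, Cheng and Tomamichel \cite{CT} recently proved that the regularized R\'enyi capacity is continuous at order one. They deduced the exponential strong converse for every channel and, using \cite{MO}, its exponent. Their proof passes through a continuity bound for conditional entropy, which leads to a remainder of order $k\,q^{-1}\ln q$ for $k$ uses. Beigi and Tomamichel \cite{BT} obtained the strong converse concurrently, by approximating the Stinespring projection with polynomials. Second-order expansions are known for product codewords \cite{TT} and for several classes of channels \cite{SF}.

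We treat every $d$ and obtain a remainder of order $k/q$, on both sides of order one. For $\beta>\frac12$, $\beta\neq1$, let
$\widetilde D_\beta(\rho\|\sigma)=\frac1{\beta-1}\ln\tr\big(\sigma^{\frac{1-\beta}{2\beta}}\rho\,\sigma^{\frac{1-\beta}{2\beta}}\big)^\beta$
be the sandwiched R\'enyi divergence \cite{MDS,WWY}, and put
\[
C^D_\beta(\Ne)=\sup_\rho\inf_\sigma\widetilde D_\beta\big(\Ne(\rho)\,\|\,\rho_R\otimes\sigma\big).
\]
Here $\rho$ runs over $D$-ensembles and $\sigma$ over invertible states on $B$. We recall in Section \ref{main} that $C^D_p(\Ne)=q\ln\pi_{q,D}(\Ne^*)$.

\begin{theorem}\label{mainI}
Let $\Ne=\Ne_1\otimes\cdots\otimes\Ne_k$, where the channel $\Ne_i$ has output dimension $n_i$, and put $K=\sum_i\ln^2(en_i)$. For every $D\ge1$ and $1<q<\infty$,
\begin{equation}\label{twosided}
C^D_{\frac q{q+1}}(\Ne)\le C^D_{prod}(\Ne)\le q\ln\pi_{q,D}(\Ne^*)\le C^D_{\frac q{q+1}}(\Ne)+2q\sum_{i=1}^k\ln\cosh\frac{\ln(en_i)}q .
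\end{equation}
In particular, the first three quantities differ by at most $K/q$.

For any channel $\Ne$ with output dimension $n$ and any $d\geq 1$, the limit $\pi^{reg}_{q,d}(\Ne^*)=\lim_k\pi_{q,d^k}\big((\Ne^*)^{\otimes k}\big)^{1/k}$ exists, and
\begin{equation}\label{reg}
0\le q\ln\pi^{reg}_{q,d}(\Ne^*)-C^d(\Ne)\le\frac{\ln^2(en)}q,\qquad
C^d(\Ne)=\frac d{dp}\big[\pi^{reg}_{q,d}(\Ne^*)\big]\big|_{p=1}.
\end{equation}
\end{theorem}

For $k=1$ this gives a new proof of (\ref{JP}). The last inequality in (\ref{twosided}) is essentially exact: for erasure channels it becomes an equality once $en_i$ is replaced by $n_i-1$. Used on one side only, however, it loses a factor of two. Our second result removes this loss.

\begin{theorem}\label{mainII}
With $\Ne$, $D$ and $q$ as in (\ref{twosided}), and $L_i=\ln n_i+3$,
\[
0\le\ln\pi_{q,D}(\Ne^*)-\frac{C^D_{prod}(\Ne)}q\le\sum_{i=1}^k\Big(\frac{L_i^2}{2q^2}+\frac{L_i^3}{q^3}\Big).
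\]
The coefficient $\frac12$ cannot be replaced by a smaller universal constant.
\end{theorem}

These estimates have an operational meaning. Let $\Suc(\Ne;M,D)$ be the supremum of the average success probabilities for sending one of $M$ messages through $\Ne$, when the parties share a state whose part at the receiver has dimension at most $D$. The encoding and the decoding are arbitrary.

\begin{theorem}\label{coding}
In a) and b), let $\Ne$ and $K$ be as in (\ref{twosided}).
\begin{enumerate}
\item[a)] If $\ln M\ge C^D_{prod}(\Ne)+t$ and $0<t<2K$, then $\Suc(\Ne;M,D)\le e^{-t^2/(4K)}$.
\item[b)] If $\ln M\le C^D_{prod}(\Ne)-\ln(1+\log_2D)-t$ and $t>0$, then $\Suc(\Ne;M,D)\ge1-2e^{-t^2/(5K)}$.
\item[c)] For every channel $\Ne$, every $d\ge1$ and every $r\ge0$,
\[
\lim_{k\to\infty}-\frac1k\ln\Suc\big(\Ne^{\otimes k};\lceil e^{kr}\rceil,d^k\big)=\sup_{1<q<\infty}\Big(\frac rq-\ln\pi^{reg}_{q,d}(\Ne^*)\Big).
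\]
\end{enumerate}
\end{theorem}

In particular, for every fixed error $\epsilon\in(0,1)$, the largest number $M$ of messages that can be sent by $k$ uses of $\Ne$ satisfies
\[
\ln M=C^{d^k}_{prod}(\Ne^{\otimes k})+O(\sqrt k),
\]
with a constant depending only on $\epsilon$, $d$ and the output dimension. To our knowledge, this estimate and parts a) and b) are new for general channels even when $d=1$. We do not find the exact second-order term of a given channel. Nor do we find the best coefficient in Theorem \ref{mainII} when $D=1$ is fixed; there our examples leave a factor of four.

Section \ref{proj} contains the estimate for projections. Theorem \ref{mainI} is deduced from it in Section \ref{main}. In Section \ref{opt} we prove Theorem \ref{mainII} and compute the norms of erasure channels. Section \ref{phys} deals with coding and proves Theorem \ref{coding}.

\section{Projections on noncommutative vector valued $L_p$-spaces}\label{proj}

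Consider vectors $\psi\in R\otimes B\otimes E$. The marginal of $|\psi\rangle\langle\psi|$ on a subsystem $\Gamma$ is denoted by $\psi_\Gamma$. Powers and logarithms of positive operators are taken on the support and are zero on the kernel. By the Schmidt decomposition, $\psi_\Gamma^z\psi=\psi_{\Gamma'}^z\psi$ when $\Gamma'$ is the complement of $\Gamma$. Inner products are linear in the second variable. We write $\|\psi\|$ for the Hilbert norm, and $\|\psi\|_u$ for the Schatten $u$-norm of $\psi$ viewed as a matrix with rows indexed by $R\otimes B$ and columns by $E$.

For $0<s\le1$ set
\[
q=\frac1s,\qquad p=\frac1{1-s},\qquad\alpha=\frac1{1+s},\qquad\text{so that}\quad\frac1{2p}+\frac1{2\alpha}=1 .
\]
Define
\[
\|\psi\|_{[s]}=\inf_\sigma\|\sigma^{-s/2}\psi\|_{2p},
\]
where $\sigma$ runs over the states on $B$ whose support contains that of $\psi_B$. Invertible states give the same infimum. Then $\|\psi\|_{[s]}^2$ is the norm of $\psi_{RB}$ in Pisier's space $S_1(B)[S_p(R)]$; see \cite{Pis,DJKR}. At the endpoint,
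\begin{equation}\label{endpoint}
\|\psi\|_{[1]}^2=\inf\{\tr\omega:\ \omega\ge0,\ \psi_{RB}\le\uno_R\otimes\omega\}.
\end{equation}
To each unit vector $\phi$ we attach the entire function
\[
\phi(z)=\phi_B^{z/2}\phi_E^{-z/2}\phi .
\]
It is bounded on vertical strips, $\phi(0)=\phi$, $\|\phi(it)\|=1$ for real $t$, and $\langle\phi(-s),\phi(s)\rangle=1$. Analytic families of this kind were used for R\'enyi entropies in \cite{Bei}, and the vector $\phi$ in part b) below is the tilted state of \cite{CT}.

\begin{lemma}\label{polar}
\begin{enumerate}
\item[a)] If $\phi$ is a unit vector and $\re z=s\in(0,1]$, then $\|\phi(z)\|_{[s]}\le1$ and $|\langle\phi(-\bar z),\psi\rangle|\le\|\psi\|_{[s]}$ for all $\psi$. If $s=1$, then $\phi(z)_{RB}\le\uno_R\otimes\phi_B$.
\item[b)] If $0<s<1$ and $\|\psi\|_{[s]}=1$, then $\psi=\phi(s)$ for some unit vector $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
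a) The nonzero singular values of $\phi_E^{-z/2}\phi$ are $\lambda_j^{(1-s)/2}$, where $\lambda_j$ are the nonzero eigenvalues of $\phi_E$. So this vector has $2p$-norm one. Taking $\sigma=\phi_B$ gives the first and the last assertions. For any state $\sigma$, H\"older's inequality gives
\[
\|\sigma^{s/2}\phi(-\bar z)\|_{2\alpha}\le\|\phi_E^{\bar z/2}\|_{2/s}\,\|\sigma^{s/2}\phi_B^{-\bar z/2}\phi\|=\big(\tr\sigma^s\phi_B^{1-s}\big)^{1/2}\le1 .
\]
Pairing this vector with $\sigma^{-s/2}\psi$ proves the second assertion.

b) By \cite[Lemma 5]{HT}, the infimum defining $\|\psi\|_{[s]}$ is attained at a state $\sigma$ satisfying $\sigma=\tr_R(y_{RB}^p)/\tr(y_{RB}^p)$, where $y=\sigma^{-s/2}\psi$. Here $\tr y_{RB}^p=1$. Put
\begin{equation}\label{tilt}
\phi=y_E^{(p-1)/2}y .
\end{equation}
Then $\phi_E=y_E^p$, $\phi_{RB}=y_{RB}^p$ and $\phi_B=\sigma$. Since $ps=p-1$, we get $\phi(s)=\sigma^{s/2}y=\psi$.
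\end{proof}

It follows that, for $0<s<1$, we have $\|\phi(s)\|_{[s]}=1$ and $\|\psi\|_{[s]}=\max_{\|\phi\|=1}|\langle\phi(-s),\psi\rangle|$. Hence $\|\cdot\|_{[s]}$ is a norm. It is multiplicative on tensor products, because $(\phi\otimes\chi)(s)=\phi(s)\otimes\chi(s)$.

From now on let $B=T\otimes Z$ with $\dim T=n$. We will use the inequality
\begin{equation}\label{dim}
\rho\le n\,\uno_T\otimes\tr_T\rho\qquad(\rho\ge0),
\end{equation}
which follows by averaging $\rho$ over the $n^2$ Weyl unitaries of $T$.

The next result is the key to the paper. The bound is $1+O(s^2)$, with no term of first order, and it does not depend on $R$, $Z$ or $E$. The proof inserts Blaschke factors in the three lines argument, a classical device in interpolation theory (compare \cite{RW}).

\begin{theorem}\label{projection}
Let $P$ be an orthogonal projection acting on $T\otimes E$. For every $0<s<1$ and every $\psi$,
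\[
\|P\psi\|_{[s]}\le\cosh\big(s\ln(en)\big)\,\|\psi\|_{[s]} .
\]
\end{theorem}

\begin{proof}
If $n=1$, then $(P\psi)_{RB}\le\psi_{RB}$ and the claim is clear. Assume $n\ge2$.

First let $U$ be a unitary on $T\otimes E$, and let $y_{RB}\le\uno_R\otimes\omega$. Then $(Uy)_{RZ}=y_{RZ}\le\uno_R\otimes\omega_Z$. By (\ref{dim}), $(Uy)_{RB}\le\uno_R\otimes(n\uno_T\otimes\omega_Z)$. So (\ref{endpoint}) gives
\begin{equation}\label{unitary}
\|Uy\|_{[1]}\le n\|y\|_{[1]} .
\end{equation}

By Lemma \ref{polar} we may assume $\psi=\phi(s)$, and we can choose a unit vector $\chi$ with $\|P\psi\|_{[s]}=|\langle\chi(-s),P\psi\rangle|$. Put $c=(en)^{-s}$ and $w=(en)^{-z}$, and define
\begin{align*}
G(z)&=\frac{c+w}{1+cw}\,P+\frac{c-w}{1-cw}\,(\uno-P)\\
&=\Big(c-\frac{c(1-c^2)w^2}{1-c^2w^2}\Big)\uno+\frac{(1-c^2)w}{1-c^2w^2}\,(2P-\uno).
\end{align*}
The function $\Phi(z)=\langle\chi(-\bar z),G(z)\phi(z)\rangle$ is analytic and bounded on $0\le\re z\le1$.

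If $\re z=0$, then $|w|=1$ and $G(z)$ is unitary. Hence $|\Phi(z)|\le1$.

If $\re z=1$, then $n|w|=e^{-1}$ and $|w|^2\le(2e)^{-2}$. We use the second expression for $G$, Lemma \ref{polar} a), and (\ref{unitary}) with $U=2P-\uno$. This gives
\[
|\Phi(z)|\le c+(1-c^2)\frac{|w|^2+e^{-1}}{1-|w|^2}\le c+\frac{1-c^2}2\le1 .
\]

The three lines theorem now yields $|\Phi(s)|\le1$. At $z=s$ we have $w=c$, so $G(s)=\frac{2c}{1+c^2}P$. Since $\frac{1+c^2}{2c}=\cosh(s\ln(en))$, the result follows.
\end{proof}

\section{Main theorem: Regularized capacities via $\ell_q(S_q^d)$-summing maps}\label{main}

We begin by writing the quantities of Theorem \ref{mainI} in a common form. Let $\rho\neq0$ be a positive operator on $R\otimes A$ which is block diagonal in $X$. Then
\[
\hat\rho=\rho_R^{(\beta-1)/2}\rho\,\rho_R^{(\beta-1)/2}/\tr\rho_R^\beta
\]
is a $D$-ensemble, and every $D$-ensemble arises in this way. Substituting gives
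\begin{equation}\label{ratio}
\widetilde D_\beta\big(\Ne(\hat\rho)\|\hat\rho_R\otimes\sigma\big)=\frac1{\beta-1}\ln\frac{\tr\big(\sigma^{\frac{1-\beta}{2\beta}}\Ne(\rho)\sigma^{\frac{1-\beta}{2\beta}}\big)^\beta}{\tr\rho_R^\beta}.
\end{equation}
On the other hand, $\pi_{q,D}(\Ne^*)$ is by duality the norm of $id\otimes\Ne$ from $\ell_p(S_p^D)[S_1(A)]$ to $S_1(B)[\ell_p(S_p^D)]$. This norm can be computed on positive elements, where it takes the form
\begin{equation}\label{pi}
\pi_{q,D}(\Ne^*)=\sup_\rho\frac{\inf_\sigma\|\sigma^{-1/2q}\Ne(\rho)\sigma^{-1/2q}\|_p}{\|\rho_R\|_p};
\end{equation}
see \cite[Remark 2.1, Corollary 2.3 and Theorem 2.4]{JP} and \cite{DJKR}. This formula is all we use about summing norms. Comparing it with (\ref{ratio}) gives $q\ln\pi_{q,D}(\Ne^*)=C^D_p(\Ne)$; compare \cite{WWY,GW} for the extreme values of $D$.

The divergence $\widetilde D_\beta$ is nondecreasing in $\beta$ and tends to the relative entropy as $\beta\to1$ \cite{MDS}. Together with (\ref{dim}), this gives
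\begin{equation}\label{order}
C^D_\alpha(\Ne)\le C^D_{prod}(\Ne)\le C^D_p(\Ne)\le2\ln\dim B .
\end{equation}

Now let $\Ne=\Ne_1\otimes\cdots\otimes\Ne_k$. Choose Stinespring isometries $V_i:A_i\to B_i\otimes E_i$, and put $P_i=V_iV_i^*$ and $P=P_1\cdots P_k$. Take
\[
E=X'\otimes F\otimes E_1\otimes\cdots\otimes E_k,
\]
where $X'$ is a copy of $X$ and $\dim F\ge D\dim A$. Call a vector \emph{diagonal} if it has the form $\sum_x|x\rangle_X|x\rangle_{X'}\psi^x$. Let $\Ve_X$ be the linear space of diagonal vectors fixed by $P$. By purification, the marginals $\psi_{RB}$ with $\psi\in\Ve_X$ are exactly the operators $\Ne(\rho)$ with $\rho\geq 0$ block diagonal. Thus
\begin{equation}\label{pivec}
\pi_{q,D}(\Ne^*)=\sup_X\ \max_{0\ne\psi\in\Ve_X}\frac{\|\psi\|_{[s]}^2}{\|\psi_R\|_p}.
\end{equation}
The $E$-marginal of a diagonal vector is block diagonal in $X'$. So if $\psi$ is diagonal, then the vector $\phi$ in (\ref{tilt}) and all the vectors $\phi(z)$ are diagonal too.

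\begin{proof}[Proof of Theorem \ref{mainI}]
The first two inequalities in (\ref{twosided}) are contained in (\ref{order}), since $\alpha=q/(q+1)$. Put $\kappa=\prod_i\cosh(s\ln(en_i))$. Applying Theorem \ref{projection} once for each $P_i$, with $T=B_i$, gives
\begin{equation}\label{kappa}
\|Py\|_{[s]}\le\kappa\|y\|_{[s]}\qquad\text{for all }y .
\end{equation}
Let $\psi\in\Ve_X$ satisfy $\|\psi\|_{[s]}=1$, and write $\psi=\phi(s)$ as in Lemma \ref{polar}. We project its norming functional, that is, we consider
\[
\eta=P\phi(-s)\in\Ve_X .
\]
We have $\langle\eta,\psi\rangle=\langle\phi(-s),\psi\rangle=1$. H\"older's inequality for the bipartition $R:BE$ gives
\begin{equation}\label{den}
\|\eta_R\|_\alpha\,\|\psi_R\|_p\ge1 .
\end{equation}
Next, let $\sigma$ be an invertible state on $B$ and let $\|y\|_{2p}\le1$. Then $\|\sigma^{s/2}y\|_{[s]}\le1$. By Lemma \ref{polar} and (\ref{kappa}),
\[
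|\langle\sigma^{s/2}\eta,y\rangle|=|\langle\phi(-s),P\sigma^{s/2}y\rangle|\le\kappa .
\]
By the duality of $S_{2\alpha}$ and $S_{2p}$, this means that
\begin{equation}\label{num}
\|\sigma^{s/2}\eta_{RB}\,\sigma^{s/2}\|_\alpha=\|\sigma^{s/2}\eta\|_{2\alpha}^2\le\kappa^2 .
\end{equation}
Use (\ref{ratio}) with $\beta=\alpha$ and $\Ne(\rho)=\eta_{RB}$, noting that $\alpha/(\alpha-1)=-q$. From (\ref{den}) and (\ref{num}) we obtain
\[
C^D_\alpha(\Ne)\ge q\ln\|\eta_R\|_\alpha-2q\ln\kappa\ge q\ln\frac1{\|\psi_R\|_p}-2q\ln\kappa .
\]
Taking the supremum over $\psi$ and $X$, and using (\ref{pivec}), proves (\ref{twosided}). The bound $K/q$ follows from $\ln\cosh u\le u^2/2$.

For the second part, product vectors show that $\ln\pi_{q,d^k}((\Ne^*)^{\otimes k})$ and $C^{d^k}_{prod}(\Ne^{\otimes k})$ are superadditive in $k$. They are $O(k)$ by (\ref{order}). By Fekete's lemma, after division by $k$ both converge to their suprema. Applying (\ref{twosided}) to $\Ne^{\otimes k}$ and letting $k\to\infty$ gives the inequalities in (\ref{reg}). Since $1/q=(p-1)/p$, they imply
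\[
\pi^{reg}_{q,d}(\Ne^*)=1+(p-1)C^d(\Ne)+O\big((p-1)^2\big),
\]
which gives the derivative.
\end{proof}

\begin{remark}
The proof also applies to coherent information. Let $R$ be arbitrary, omit $X$, and replace (\ref{den}) by $\|\eta\|\,\|\psi\|\ge1$. Then (\ref{num}) gives
\[
\sup_\rho\inf_\sigma\widetilde D_p(\Ne(\rho)\|\uno_R\otimes\sigma)\le\sup_\rho\inf_\sigma\widetilde D_\alpha(\Ne(\rho)\|\uno_R\otimes\sigma)+K/q,
\]
where $\rho$ runs over all input states. The supremum on the right is at most the coherent information of $\Ne$. Hence the continuity theorem of \cite{CT} for the quantum capacity also holds with a linear modulus.
\end{remark}

\section{The optimal constant and erasure channels}\label{opt}

The proof of Theorem \ref{mainII} follows the scheme of Cheng and Tomamichel \cite{CT}, who adapted a telescoping argument of Leung and Smith \cite{LS}. One bounds the derivative in $s$ by the mutual information of a tilted state, and then restores the constraints $P_i$ one at a time. The new ingredient is Lemma \ref{compare}. It gives the sharp size of the violation of each constraint, and it replaces the continuity bound for conditional entropy by a Lipschitz bound.

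As before, $B=T\otimes Z$ and $\dim T=n$. Assume $n\ge2$ and put $L=\ln n+3$. Besides $\phi(z)$ we use the family obtained by moving $T$ to the environment,
\[
\phi^0(z)=\phi_Z^{z/2}\phi_{TE}^{-z/2}\phi .
\]

\begin{lemma}\label{compare}
For every unit vector $\phi$ and every real $t$,
\[
\|n^{it/2}\phi(it)-\phi^0(it)\|\le L|t|/2 .
\]
\end{lemma}

\begin{proof}
We may replace $Z$ and $E$ by the supports of $\phi_Z$ and $\phi_E$. Then
\[
a=2^{-1/2}\big(\phi_{TZ}+\tfrac1n\uno_T\otimes\phi_Z\big),\qquad b=2^{-1/2}\big(\phi_{TE}+\tfrac1n\uno_T\otimes\phi_E\big)
\]
are invertible, with $a_Z=\sqrt2\,\phi_Z$ and $b_E=\sqrt2\,\phi_E$. Put
\[
H=\ln a-\ln\phi_E,\qquad H^0=\ln\phi_Z-\ln b .
\]
Lin, Kim and Hsieh \cite{LKH} proved that $a\otimes b_E^{-1}\le a_Z\otimes b^{-1}$ for all positive definite $a$ on $T\otimes Z$ and $b$ on $T\otimes E$. Since the logarithm is operator monotone, $H^0-H\ge-\ln2$. The inequalities $a\ge\phi_Z/(\sqrt2\,n)$ and $b\ge\phi_E/(\sqrt2\,n)$ give $H^0-H\le2\ln n+\ln2$. Hence $\|H+\ln n-H^0\|\le\ln(2n)$, and Duhamel's formula yields
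\begin{equation}\label{duhamel}
\|n^{it/2}e^{itH/2}-e^{itH^0/2}\|\le\ln(2n)\,|t|/2 .
\end{equation}

It remains to compare $a$ with $\phi_{TZ}$. Write $a=\sum_ja_j|e_j\rangle\langle e_j|$ and $\phi_{TZ}=\sum_lr_l|f_l\rangle\langle f_l|$ with $r_l>0$. The numbers $\mu_{jl}=r_l|\langle e_j,f_l\rangle|^2$ form a probability distribution. Using $\ln^2u\le u+u^{-1}-2$, we get for real $\tau$
\begin{align*}
\|a^{i\tau}\phi-\phi_{TZ}^{i\tau}\phi\|^2&=\sum_{j,l}\mu_{jl}\,|1-(a_j/r_l)^{i\tau}|^2\le\tau^2\sum_{j,l}\mu_{jl}\ln^2(a_j/r_l)\\
&\le\tau^2\big(\tr a+\tr(\phi_{TZ}^2a^{-1})-2\big)\le(2\sqrt2-2)\tau^2\le\tau^2 .
\end{align*}
Here we used $\tr a=\sqrt2$ and $\phi_{TZ}\le\sqrt2\,a$. It follows that $\|e^{itH/2}\phi-\phi(it)\|\le|t|/2$. In the same way, $\|e^{itH^0/2}\phi-\phi^0(it)\|\le|t|/2$. Adding these two bounds to (\ref{duhamel}) finishes the proof, as $\ln(2n)+2\le L$.
\end{proof}

For a unit vector $\phi$, let
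\[
J(\phi)=I(R:T|Z)_\phi=S(\phi_B)-S(\phi_E)-S(\phi_Z)+S(\phi_{TE})\in[0,2\ln n],
\]
where $S$ is the von Neumann entropy.

\begin{lemma}\label{local}
\begin{enumerate}
\item[a)] The function $J$ is $2L$-Lipschitz for the geodesic distance on the unit sphere.
\item[b)] Let $P$ be an orthogonal projection on $T\otimes E$ and let $0<s<1$. If $P\phi(s)=\phi(s)$, then $\|(\uno-P)\phi\|\le\frac{sL}2e^{sL/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The function $-x^2\ln x^2$ is even and $C^1$. Therefore $\phi\mapsto S(\phi_\Gamma)$ is $C^1$, with gradient $-2(\ln\phi_\Gamma+1)\phi$. So the gradient of $J$ on the sphere is the tangential part of
\[
-2(\ln n+\ln\phi_B-\ln\phi_E-\ln\phi_Z+\ln\phi_{TE})\phi ;
\]
the term $\ln n$ is normal to the sphere. Dividing by $|t|$ in Lemma \ref{compare} and letting $t\to0$ shows that this vector has norm at most $2L$.

b) Consider
\[
g(z)=n^{z/2}\phi_{RZ}^{z/2}\phi_Z^{-z/2}\phi(z),
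\]
a family of the type used for recovery maps in \cite{Wil}. We have $g(0)=\phi$. Also $Pg(s)=g(s)$, because $P$ commutes with operators on $R\otimes Z$.

On the imaginary axis, the contraction $\phi_{RZ}^{it/2}\phi_Z^{-it/2}$ sends $\phi^0(it)$ to $\phi$. Hence $\|g(it)-\phi\|\le L|t|/2$ by Lemma \ref{compare}. On $\re z=1$, Lemma \ref{polar} a) gives $\phi(z)_{RZ}\le\uno_R\otimes\phi_Z$. Hence $\|g(z)\|^2\le n\tr\phi_{RZ}=n$.

So the entire function $(g(z)-\phi)/z$, which is bounded on the strip, has norm at most $L/2$ on $\re z=0$. On $\re z=1$ it has norm at most $\sqrt n+1\le\sqrt n\,L/2$. The three lines theorem gives
\[
\|(\uno-P)\phi\|\le\|g(s)-\phi\|\le\tfrac{sL}2n^{s/2}\le\tfrac{sL}2e^{sL/2}.\qedhere
\]
\end{proof}

We return to the product channel and the notation of Section \ref{main}.

\begin{prop}\label{repair}
Let $0<s<1$, and let $\phi$ be a diagonal unit vector with $\phi(s)\in\Ve_X$. Then
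\[
I(R:B)_\phi\le C^D_{prod}(\Ne)+\sum_i\big(sL_i^2+3s^2L_i^3\big).
\]
\end{prop}

\begin{proof}
Put $x_i=\|(\uno-P_i)\phi\|$. Fix $i$, let $T=B_i$, and let $Z$ be the rest of $B$. Measure $\{P_i,\uno-P_i\}$ coherently, and write the outcome in a new register $Y$, appended to $X$, with a copy appended to $X'$. On the second outcome, move the content of $B_iE_i$ to a new part of $F$ and replace it by a fixed unit vector in the range of $P_i$.

The result is a diagonal unit vector $\tilde\phi$ fixed by $P_i$. The joint marginal of the old systems other than $B_iE_i$ has not changed. In particular, $I(R:Z)$ and the numbers $x_j$, $j\ne i$, have not changed. By the chain rule and strong subadditivity,
\[
I(RY:B)_{\tilde\phi}\ge I(R:Z)_\phi+I(R:T|ZY)_{\tilde\phi},\qquad I(R:B)_\phi=I(R:Z)_\phi+J(\phi).
\]
Thus the loss $\Delta_i=I(R:B)_\phi-I(RY:B)_{\tilde\phi}$ is at most $J(\phi)\le2\ln n_i$.

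Put $u=sL_i$. We claim that $\Delta_i\le L_i(u+3u^2)$. This is clear from the last bound if $n_i=1$ or $u\ge\frac23$. Otherwise, Lemma \ref{local} b), applied to the original vector, gives $x_i\le\frac u2e^{u/2}<1$. The first outcome has probability $1-x_i^2$. It leaves the vector $\phi_0=P_i\phi/\|P_i\phi\|$, whose distance from $\phi$ is $\arcsin x_i\le x_i+x_i^2$. By Lemma \ref{local} a),
\[
\Delta_i\le J(\phi)-(1-x_i^2)J(\phi_0)\le2L_i(x_i+2x_i^2)\le L_i\big(ue^{u/2}+u^2e^u\big)\le L_i(u+3u^2).
\]
The last step uses $e^{u/2}\le1+u$ and $e^u\le2$.

Perform this operation for $i=1,\dots,k$ in turn. When step $i$ is reached, $x_i$ still has its original value, so the claim applies at every step. The final vector is diagonal and fixed by $P$. Its marginal on the reference and $B$ is therefore the output of a $D$-ensemble, and its mutual information is at most $C^D_{prod}(\Ne)$.
\end{proof}

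\begin{proof}[Proof of the estimate in Theorem \ref{mainII}]
The lower bound is in (\ref{order}). Fix $X$, and let $f(s)$ be the logarithm of the maximum in (\ref{pivec}). Let $\psi=\phi(s)\in\Ve_X$ be a maximizer, so that $\|\psi\|_{[s]}=1$ and $\|\psi_R\|_p=e^{-f(s)}$.

If $H$ is a Hermitian operator on $R$ which is block diagonal in $X$, then $e^{tH}\psi\in\Ve_X$. Lemma \ref{polar} gives
\[
\tr(e^{tH}\phi_R)=\langle\phi(-s),e^{tH}\psi\rangle\le e^{f(s)/2}\,\|e^{tH}\psi_Re^{tH}\|_p^{1/2},
\]
with equality at $t=0$. Differentiating at $t=0$ yields $\tr(H\phi_R)=\tr(H\psi_R^p)/\tr\psi_R^p$. Both $\phi_R$ and $\psi_R$ are block diagonal, so $\psi_R=e^{-f(s)}\phi_R^{1-s}$.

For $0<h<s$, consider $\psi'=\phi_R^{h/2}\psi\in\Ve_X$. Its marginal is $\psi'_R=e^{-f(s)}\phi_R^{1-s+h}$, which has norm $e^{-f(s)}$ in the Schatten class of index $1/(1-s+h)$. By Lemma \ref{polar} and Jensen's inequality for three commuting operators,
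\[
\|\psi'\|_{[s-h]}\ge\langle\phi(h-s),\psi'\rangle=\langle\phi,\phi_R^{h/2}\phi_B^{h/2}\phi_E^{-h/2}\phi\rangle\ge e^{-hI(R:B)_\phi/2}.
\]
Together with Proposition \ref{repair}, this shows that
\[
f(s)-f(s-h)\le h\,I(R:B)_\phi\le h\Big(C^D_{prod}(\Ne)+\sum_i\big(sL_i^2+3s^2L_i^3\big)\Big).
\]
Sum this over finer and finer partitions of $[s_0,s]$. Then let $s_0\to0$, using $f(s_0)\le2s_0\ln\dim B$. We obtain
\[
f(s)\le sC^D_{prod}(\Ne)+\sum_i\big(s^2L_i^2/2+s^3L_i^3\big).
\]
The right side does not depend on $X$, so the estimate follows.
\end{proof}

The optimality statements come from the erasure channel $\mathcal E(\rho)=\frac12\rho\oplus\frac12\tr\rho$, which has input dimension $m$ and output dimension $m+1$.

\begin{prop}\label{erasure}
Let $0<|s|<1$ and $\beta=1/(1-s)$. If $D\ge m^k$, then
\[
C^D_\beta(\mathcal E^{\otimes k})=k\ln m+\frac ks\ln\cosh(s\ln m),\qquad C^D_{prod}(\mathcal E^{\otimes k})=k\ln m .
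\]
For the classical erasure channel, which first measures its input in a fixed basis, the same formulas hold for every $D\geq1$ with $\sqrt m$ in place of $m$.
\end{prop}

\begin{proof}
The output of an ensemble is $\bigoplus_\Lambda2^{-k}\rho_{RA_\Lambda}$, where $\Lambda$ runs over the sets of unerased positions. Take $\sigma=\bigoplus_\Lambda t_\Lambda m^{-|\Lambda|}\uno$ for a probability distribution $(t_\Lambda)$. By (\ref{dim}), $\rho_{RA_\Lambda}\le m^{2|\Lambda|}\rho_R\otimes m^{-|\Lambda|}\uno$. Hence
\[
\widetilde D_\beta\big(\mathcal E^{\otimes k}(\rho)\|\rho_R\otimes\sigma\big)\le\frac1{\beta-1}\ln\sum_\Lambda2^{-k\beta}\,t_\Lambda^{1-\beta}\,m^{2|\Lambda|(\beta-1)} .
\]
The right side is smallest for $t_\Lambda$ proportional to $m^{2s|\Lambda|}$, where it equals $\frac ks\ln\frac{1+m^{2s}}2$. This is the claimed value. For the maximally entangled input the inequality is an equality. Moreover, for this input it suffices to consider $\sigma$ of the above form, by symmetry and data processing. The value of $C^D_{prod}$ follows from (\ref{order}) by letting $s\to0$ from both sides.

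In the classical case $\rho_{RA_\Lambda}\le\rho_R\otimes\uno$, so $m^2$ is replaced by $m$ throughout. Equality holds for the uniform classical ensemble.
\end{proof}

For $\mathcal E^{\otimes k}$ we thus have
\[
C^D_p-C^D_\alpha=2qk\ln\cosh\frac{\ln m}q,\qquad\ln\pi_{q,D}-\frac{C^D_{prod}}q=k\ln\cosh\frac{\ln m}q .
\]
The first identity is the equality case announced after Theorem \ref{mainI}. In the second, letting $q\to\infty$ and then $m\to\infty$ shows that $\frac12$ cannot be lowered. This completes the proof of Theorem \ref{mainII}. The classical erasure channel shows that the order $k\ln^2n/q^2$ is optimal for every $D$, including $D=1$.

\section{Physical interpretation: Coding with restricted entanglement}\label{phys}

The converse parts of Theorem \ref{coding} rest on Arimoto's argument, in the form used in \cite{WWY,GW}.

\begin{lemma}\label{arimoto}
For every channel $\Ne$ and $1<q<\infty$, we have $\Suc(\Ne;M,D)\le M^{-1/q}\pi_{q,D}(\Ne^*)$.
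\end{lemma}

\begin{proof}
A protocol gives states $\rho^1,\dots,\rho^M$ on $\C^D\otimes A$ with a common marginal on $\C^D$, and a measurement $(\Lambda_x)$ on $\C^D\otimes B$. Let $\rho$ be the uniform ensemble of these states. The test $\sum_x|x\rangle\langle x|\otimes\Lambda_x$ accepts $\Ne(\rho)$ with the success probability $\gamma$ of the protocol. It accepts $\rho_R\otimes\sigma$ with probability $1/M$ for every $\sigma$. Data processing \cite{Bei,FL} gives $C^D_p(\Ne)\ge\frac1{p-1}\ln(\gamma^pM^{p-1})=q\ln\gamma+\ln M$.
\end{proof}

For the direct parts we reduce to classical-quantum channels. If $\We:y\mapsto\We_y$ is such a channel, with a finite alphabet, put
\[
\chi_\beta(\We)=\sup_\lambda\inf_\tau\widetilde D_\beta(\omega\|\omega_Y\otimes\tau),\qquad\omega=\sum_y\lambda_y|y\rangle\langle y|\otimes\We_y .
\]
We need two known coding theorems.
\begin{enumerate}
\item[(i)] (Cheng \cite{Che}.) For every distribution $\lambda$, every $M$ and $0<\alpha<1$, there is a code with $M$ messages for one use of $\We$ whose average error is at most $M^{1-\alpha}\tr[\omega^\alpha(\omega_Y\otimes\bar\omega)^{1-\alpha}]$, where $\bar\omega=\sum_y\lambda_y\We_y$. By the Araki--Lieb--Thirring inequality, the infimum of the errors is then at most $e^{-(1-\alpha)(\chi_\alpha(\We)-\ln M)}$.
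\item[(ii)] (Mosonyi and Ogawa \cite{MO}.) Among sequences of codes for $\We^{\otimes j}$ with asymptotic rate at least $r$, the infimum of the exponential decay rates of the success probability is $\sup_{\beta>1}\frac{\beta-1}\beta(r-\chi_\beta(\We))$.
\end{enumerate}

Let $\nu=1+\lfloor\log_2D\rfloor$ and $D'=2^{\nu-1}\le D$. Call a state on $\C^{D'}\otimes A$ \emph{flat} if its first marginal is $\uno/D'$. By Choi's theorem, the sender can prepare any flat state from a shared maximally entangled state of dimension $D'$. Call $\We$ \emph{admissible} if every $\We_y$ is the image of a flat state under $id\otimes\Ne$. A code for one use of an admissible channel is then a protocol for $\Ne$ with entanglement dimension at most $D$.

\begin{lemma}\label{flat}
For every $\beta>\frac12$ with $\beta\ne1$,
\[
\sup_{\We\ \mathrm{admissible}}\chi_\beta(\We)\ge C^D_\beta(\Ne)-\ln\nu-\frac{\ln2}{|\beta-1|}.
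\]
\end{lemma}

\begin{proof}
Fix $\rho$ in (\ref{ratio}). We modify each block $\rho^x$, in a way which does not depend on $\sigma$. Let $\lambda_1\ge\dots\ge\lambda_D$ be the eigenvalues of its marginal on $\C^D$. Cauchy condensation gives
\begin{equation}\label{cond}
\sum_l\lambda_l^\beta\le\sum_{j=0}^{\nu-1}2^j\lambda_{2^j}^\beta\le2\sum_l\lambda_l^\beta .
\end{equation}
We will split the eigenvectors into $\nu$ groups, with projections $\Pi_j$, and replace $\rho^x$ by the $\nu$ blocks $\Pi_j\rho^x\Pi_j$. To see the effect on the numerator of (\ref{ratio}), write $\xi\xi^*$ for the operator under the power $\beta$ in block $x$. Then $\Pi_j\xi\xi^*\Pi_j$ has the same nonzero spectrum as $\xi^*\Pi_j\xi$. The function $\tr(\cdot)^\beta$ is monotone, and it is convex for $\beta>1$ and concave for $\beta<1$. Therefore
\begin{itemize}
\item if $\beta>1$ and $\sum_j\Pi_j=\uno$, the numerator is multiplied by at least $\nu^{1-\beta}$;
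\item if $\beta<1$ and $\sum_j\Pi_j\le\uno$, it is multiplied by at most $\nu^{1-\beta}$.
\end{itemize}

For $\beta>1$, group $j$ consists of the indices $2^j\le l<2^{j+1}$ with $l\le D$. Embed its span in $\C^{2^j}$, and add a positive operator to the block so that its marginal becomes $\lambda_{2^j}\uno$. This can only increase the numerator. By (\ref{cond}), the denominator at most doubles.

For $\beta<1$, group $j$ consists of the indices $2^{j-1}<l\le2^j$. Conjugate the block by a diagonal contraction so that its marginal becomes $\lambda_{2^j}\uno$. This can only decrease the numerator. By (\ref{cond}), the denominator is at least half of its original value.

In both cases (\ref{ratio}) decreases by at most $\ln\nu+\ln2/|\beta-1|$. Each marginal is now scalar, on a space whose dimension $u$ divides $D'$. Tensoring the block with $(u/D')^{1/\beta}\uno_{D'/u}$ changes neither the numerator nor the denominator. After this, $\hat\rho$ is an ensemble of flat states.

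Finally, conjugate these states by a uniformly random Weyl unitary of $\C^{D'}$, and include the unitary in the label $y$. This defines an admissible $\We$ and a distribution $\lambda$. The function $\tau\mapsto\exp\big((\beta-1)\widetilde D_\beta(\omega\|\omega_Y\otimes\tau)\big)$ is invariant under Weyl conjugation. It is convex for $\beta>1$ and concave for $\beta<1$ \cite{FL}. So the infimum over $\tau$ may be restricted to $\tau=\uno/D'\otimes\sigma$. For such $\tau$ the divergence equals $\widetilde D_\beta(\Ne(\hat\rho)\|\hat\rho_R\otimes\sigma)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coding}]
a) Lemma \ref{arimoto} and Theorem \ref{mainI} give $\Suc(\Ne;M,D)\le e^{-st+Ks^2}$ for $0<s<1$. Take $s=t/(2K)$.

b) By (\ref{order}), $t\le C^D_{prod}(\Ne)\le2\sum_i\ln n_i\le K/2$. So $s=t/(2K)\le\frac14$, and $1-\alpha=s/(1+s)\ge4s/5$. Theorem \ref{mainI} gives $C^D_\alpha(\Ne)\ge C^D_{prod}(\Ne)-Ks$. By (i) and Lemma \ref{flat},
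\[
1-\Suc(\Ne;M,D)\le2e^{-(1-\alpha)(t-Ks)}\le2e^{-t^2/(5K)} .
\]

c) Write $\Theta(s)=\ln\pi^{reg}_{1/s,d}(\Ne^*)$ and $\Omega=\sup_{0<s<1}(sr-\Theta(s))$. Letting $s\to0$ shows $\Omega\ge0$. Since $\pi_{q,d^k}((\Ne^*)^{\otimes k})\le\pi^{reg}_{q,d}(\Ne^*)^k$, Lemma \ref{arimoto} shows that the lower limit in c) is at least $\Omega$.

For the upper limit, fix $\epsilon>0$ and an integer $N\geq2$. Put $s_j=j/N$ and $p_j=1/(1-s_j)$ for $0<j<N$. Apply Lemma \ref{flat} to $\Ne^{\otimes b}$ with $D=d^b$, once for each $p_j$, and take the union of the alphabets. The loss in that lemma is $o(b)$. So for large $b$ we obtain an admissible $\We$ such that
\[
s_j\,\chi_{p_j}(\We)\ge b\,(\Theta(s_j)-\epsilon)\qquad(0<j<N).
\]
The function $s\mapsto s\chi_{1/(1-s)}(\We)$ is nonnegative and nondecreasing. Rounding $s$ down to a multiple of $1/N$ gives
\[
\sup_{0<s<1}s\big(b(r+\epsilon)-\chi_{1/(1-s)}(\We)\big)\le b\,(\Omega+r/N+2\epsilon).
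\]
Apply (ii) at rate $b(r+\epsilon)$ to $\lfloor k/b\rfloor$ uses of $\We$. This gives protocols for $\Ne^{\otimes k}$ with entanglement dimension at most $d^k$ and, for large $k$, at least $\lceil e^{kr}\rceil$ messages. Discarding the worst messages does not decrease the average success probability. Hence the upper limit in c) is at most $\Omega+r/N+2\epsilon$. Letting $N\to\infty$ and $\epsilon\to0$ completes the proof.
\end{proof}

\begin{remark}
Let $\Ne$ have output dimension $n$, and put $L=\ln n+3$. At the rate $C^d(\Ne)+\delta$, with $0<\delta<L^2$, the exponent in Theorem \ref{coding} c) is at least
\[
\frac{\delta^2}{2L^2}-\frac{\delta^3}{L^3};
\]
take $q=L^2/\delta$ in Theorem \ref{mainII}. For the erasure channel with $d=m$, Proposition \ref{erasure} shows that it equals $\delta^2/(2\ln^2m)+O(\delta^4)$. At a positive rate $C^d(\Ne)-\delta$, Theorem \ref{coding} b) shows that the error probability decays with exponent at least $\delta^2/(5\ln^2(en))$. None of these bounds depends on how fast the regularization defining $C^d(\Ne)$ converges.
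\end{remark}

\end{document}
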